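\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{An elementary proof of a Lefschetz property of local face modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larson and Stapledon showed that local face modules of vertex-induced triangulations of simplices have a Lefschetz property in degree one, and deduced the inequality $\ell_1 \le \ell_2$ for local $h$-vectors. We give a short proof of both results. The main step is to take the square root of a single relation in the face ring. We use neither Poincar\'e duality nor differential operators.
\end{abstract}

\maketitle

\section{Introduction}

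We give an elementary proof of an inequality for the \emph{local $h$-vector} of a triangulation of a simplex, and of the algebraic theorem behind it. Stanley \cite{Sta92} introduced local $h$-vectors to measure the effect of subdivision on face numbers.

Let $V = \{1, \dotsc, d\}$. A \emph{triangulation} of the simplex $2^V$ consists of a simplicial complex $\Gamma$ and an order-preserving map $\sigma \colon \Gamma \to 2^V$ such that each $\Gamma_U := \sigma^{-1}(2^U)$ is a topological ball of dimension $|U| - 1$ with set of interior faces $\sigma^{-1}(U)$. In particular, a face $G$ of $\Gamma$ is \emph{interior} when $\sigma(G) = V$. The triangulation is \emph{vertex-induced} if $\sigma(G) = \bigcup_{j \in G} \sigma(j)$ for all faces $G$, as is the case for geometric triangulations. Its local $h$-vector is given in terms of $h$-vectors by
\[
\ell_s(\Gamma) = \sum_{U \subset V} (-1)^{d - |U|} h_s(\Gamma_U).
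\]
Stanley proved that this vector is symmetric, and that it is unimodal for regular triangulations. Athanasiadis asked whether it is unimodal for all vertex-induced triangulations \cite[Question 3.5]{Ath12a}. The following theorem of Larson and Stapledon answers this for $d \le 5$.

\begin{theorem}\cite[Theorem 1.3]{LS25}\label{thm:ineq}
If $d \ge 3$, then every vertex-induced triangulation $\sigma \colon \Gamma \to 2^V$ satisfies $\ell_1(\Gamma) \le \ell_2(\Gamma)$.
\end{theorem}

To state its algebraic form, label the vertices of $\Gamma$ by $1, \dotsc, n$. Let $k$ be a field, and let $K$ be obtained from $k$ by adjoining an indeterminate $a_{i,j}$ for each pair with $i \in \sigma(j)$. Put $a_{i,j} = 0$ for all other pairs. The face ring $R = K[\Gamma]$ is the quotient of $K[x_1, \dotsc, x_n]$ by the monomials $x^G = \prod_{j \in G} x_j$ with $G \notin \Gamma$. Let $I \subset R$ be the ideal spanned by the monomials whose support is an interior face, and set
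\[
\theta_i = \sum_{j} a_{i,j} x_j \quad (i \in V), \qquad \ell = \sum_j x_j, \qquad A = R/(\theta_1, \dotsc, \theta_d).
\]
We write $R^s$, $I^s$, and so on for graded pieces.

\begin{definition}
The (generic) \emph{local face module} $L(\Gamma)$ is the image of $I$ in $A$.
\end{definition}

For a vertex-induced triangulation and any field $k$, we have
\begin{equation}\label{eq:hilbert}
\dim A^s = h_s(\Gamma) \quad \text{and} \quad \dim L^s(\Gamma) = \ell_s(\Gamma).
\end{equation}
The first equality holds because balls are Cohen--Macaulay \cite{Rei76}, and the second is \cite[Theorem 4.6]{Sta92}. Theorem~\ref{thm:ineq} therefore follows from the next result.

\begin{theorem}\cite[Theorem 1.6]{LS25}\label{thm:WL}
Suppose that $\sigma \colon \Gamma \to 2^V$ is vertex-induced, that $d \ge 3$, and that the characteristic of $k$ is $2$ or $0$. Then the map $L^1(\Gamma) \to L^2(\Gamma)$, $u \mapsto \ell u$, is injective.
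\end{theorem}

The proof in \cite{LS25} completes $\Gamma$ to a sphere and realizes $L(\Gamma)$ as a subquotient of a Gorenstein algebra, in order to obtain a nondegenerate bilinear form. It then shows that squarefree monomials span $L(\Gamma)$, and differentiates the form using an identity of Karu and Xiao \cite[Corollary 4.2]{KX23}, adapted to parameters which are not fully generic.

Our proof needs none of these steps. In characteristic $2$, we start from a relation $\ell u = \sum_i \theta_i y_i$, multiply it by $u\theta_1 \dotsb \theta_d$ and a monomial, and take square roots term by term. The resulting relation says that $u$, viewed as a piecewise linear function, does not bend along a given codimension one face. A function which bends nowhere is linear, and so it vanishes in $A$. Apart from \eqref{eq:hilbert} and basic properties of triangulated balls, the only result that we quote is Hall's marriage theorem. Section~\ref{ssec:homology} shows that \eqref{eq:hilbert} can be avoided too.

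Several ingredients come from earlier work. Squaring in characteristic $2$ with generic coefficients is the idea of Papadakis and Petrotou \cite{PP20}. The square root map is the standard Frobenius splitting of a face ring, see \cite{HR76}. Adiprasito, Katz, Oba, Papadakis, and Petrotou \cite{AKOPP26} use the corresponding Frobenius trace on the canonical module to derive identities for volume maps, and from these, Lefschetz theorems for spheres and lattice polytopes. Multiplication by the product of the parameters also occurs in such identities \cite{AOPP25}. The sum in Section~\ref{ssec:sum} is Brion's formula for the degree map \cite{Bri97}. The matching in Lemma~\ref{lem:matching}, the choice of monomial in Lemma~\ref{lem:root}, and the reduction modulo $2$ follow \cite{LS25}. What we add is that the splitting can be applied to the relation itself, which makes an identity for the degree map unnecessary, and that a walk through adjacent facets can replace duality.

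\begin{remark}
The proof also covers homology triangulations and relative local face modules, see Section~\ref{sec:discussion}. We do not revisit the results of \cite{LS25} on anisotropy for $d \le 4$ or on regular triangulations.
\end{remark}

\section{Triangulations and face rings}\label{sec:prelim}

\subsection{Vertex-induced triangulations}\label{ssec:triang}

From now on, $\Gamma$ is vertex-induced and $d \ge 3$. A \emph{ridge} is a face with $d - 1$ vertices. Because each $\Gamma_U$ is a ball of dimension $|U| - 1$, the following hold.
\begin{enumerate}
\item[(a)] All facets have $d$ vertices. An interior ridge lies in two facets, and any other ridge lies in one. Any two facets are joined by a sequence of facets in which consecutive terms share a ridge.
\item[(b)] Every face $G$ satisfies $|G| \le |\sigma(G)|$.
\end{enumerate}

\begin{lemma}\label{lem:matching}
If $G$ is a facet or an interior ridge, then there is a surjection $\varphi \colon V \to G$ such that $i \in \sigma(\varphi(i))$ for all $i \in V$.
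\end{lemma}

\begin{proof}
Every $S \subset G$ satisfies $|S| \le |\sigma(S)| = |\bigcup_{j \in S} \sigma(j)|$. By Hall's marriage theorem \cite{Hal35}, we can choose distinct elements $i_j \in \sigma(j)$ for $j \in G$. Set $\varphi(i_j) = j$. If $G$ is an interior ridge, then one element $i \in V$ is left over. It lies in $\sigma(G) = \bigcup_{j \in G} \sigma(j)$, so we may send it to some $j \in G$ with $i \in \sigma(j)$.
\end{proof}

\subsection{Piecewise polynomials}\label{ssec:piecewise}

Let $a_j = (a_{1,j}, \dotsc, a_{d,j}) \in K^d$. For a facet $F$, the determinant $[F] = \det(a_j : j \in F)$ is nonzero: no cancellation is possible among its terms, and Lemma~\ref{lem:matching} provides a nonzero one. For a ridge $G$, let $H_G \subset K^d$ be the hyperplane spanned by $\{a_j : j \in G\}$.

Let $t = (t_1, \dotsc, t_d)$ be the coordinates on $K^d$. Each facet $F$ determines a $K$-algebra homomorphism $R \to K[t]$, written $f \mapsto f_F$, by the conditions
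\[
t = \sum_{j \in F} (x_j)_F \, a_j, \qquad (x_j)_F = 0 \text{ for } j \notin F.
\]
The following properties are immediate.
\begin{enumerate}
\item[(i)] We have $(\theta_i)_F = t_i$.
\item[(ii)] If $G$ is a ridge of $F$ and $j \notin G$, then $(x_j)_F$ vanishes on $H_G$. For any $f$, the restriction of $f_F$ to $H_G$ is the same for all facets $F \supset G$.
\item[(iii)] If $u \in R^1$ and $j \in F$, then $u_F(a_j)$ is the coefficient of $x_j$ in $u$. Hence, if $u_F = \sum_i c_i t_i$ for every facet $F$, then $u = \sum_i c_i \theta_i$.
\end{enumerate}

\section{The proof in characteristic 2}\label{sec:char2}

Extension of scalars preserves injectivity, so it is enough to prove Theorem~\ref{thm:WL} for $k = \mathbb{F}_2$ and $k = \mathbb{Q}$. In this section $k = \mathbb{F}_2$. In particular, determinants do not depend on the order of their columns.

\subsection{Summing over facets}\label{ssec:sum}

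For $f \in R$, define
\[
\int f = \sum_{F \text{ facet}} \frac{f_F}{[F] \, (x^F)_F} \in K(t).
\]
This is $K$-linear in $f$, and $\int \theta_i f = t_i \int f$ by (i). For a ridge $G$, let $D_G = \det(t, a_j : j \in G)$, a linear equation for $H_G$. If $F = G \cup \{v\}$ is a facet, then Cramer's rule gives $[F] (x_v)_F = D_G$, and so
\begin{equation}\label{eq:cramer}
[F] \, (x^F)_F = D_G \, (x^G)_F.
\end{equation}

\begin{lemma}\label{lem:vanish}
If $z \in I^{d-1}$, then $\int z = 0$.
\end{lemma}

\begin{proof}
The rational function $\int z$ is homogeneous of degree $-1$, and its denominator is a product of linear forms. It is therefore enough to show that it has no pole along any hyperplane $H$. The denominator of the term indexed by $F$ vanishes on $H$ only if $H = H_G$ for a ridge $G$ of $F$, and then $G$ is unique. We group these terms according to $G$. By \eqref{eq:cramer}, the group belonging to $G$ is
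\[
\frac{1}{D_G} \sum_{F \supset G} \frac{z_F}{(x^G)_F},
\]
where no $(x^G)_F$ vanishes identically on $H$. If $G$ is interior, then the sum has two terms, which agree on $H$ by (ii) and hence cancel there. Otherwise, each monomial of $z$ involves a vertex outside $G$, so $z_F$ vanishes on $H$ by (ii). In both cases the sum vanishes on $H$, and the group has no pole along $H$.
\end{proof}

\subsection{Square roots}

Let $\mathbb{F}_2[a,x]$ be the polynomial ring in the indeterminates $a_{i,j}$ and $x_j$, graded by degree in $x$. Let $\Phi$ be the additive map from this ring to itself which sends a square monomial to its square root, and sends all other monomials to $0$. Because squaring is additive, we can check on monomials that
\begin{equation}\label{eq:split}
\Phi(g^2 f) = g \, \Phi(f).
\end{equation}
A monomial and its square involve the same variables. Hence $\Phi$ descends to the image $R_0$ of $\mathbb{F}_2[a,x]$ in $R$, and it maps $I \cap R_0$ to itself.

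\begin{lemma}\label{lem:root}
For each interior ridge $G$, there are monomials $M$ of degree $d - 3$ and $\alpha$ of degree $0$ in $\mathbb{F}_2[a,x]$ such that $\Phi(M \ell \theta_1 \dotsb \theta_d) = \alpha x^G$.
\end{lemma}

\begin{proof}
Choose $\varphi$ as in Lemma~\ref{lem:matching}, and let $p \in G$ be the vertex with two preimages. Since $d \ge 3$, there is another vertex $q \in G$. Set $\alpha = \prod_i a_{i, \varphi(i)}$ and $M = \alpha x^{G \setminus \{p,q\}}$. The terms of $M \ell \theta_1 \dotsb \theta_d$ are
\[
M x_{j_0} \prod_{i \in V} a_{i, j_i} x_{j_i}.
\]
For such a term to be a square, the variables $a_{i,j}$ force $j_i = \varphi(i)$ for all $i \in V$. The term is then $(\alpha x^{G \setminus \{q\}})^2 x_q x_{j_0}$, which forces $j_0 = q$. So exactly one term is a square, and it is $(\alpha x^G)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WL} in characteristic $2$]
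Suppose that $u \in I^1$ and $\ell u = \sum_i \theta_i y_i$ with $y_i \in R^1$. We must show that $u$ lies in the span of the $\theta_i$. After clearing denominators, we may assume that $u$ and the $y_i$ lie in $R_0$.

Let $F$ and $F'$ be two facets sharing a ridge $G$. Then $G$ is interior, so Lemma~\ref{lem:root} provides $M$ and $\alpha$. Multiplying the relation by $M u \theta_1 \dotsb \theta_d$ gives
\[
u^2 \cdot M \ell \theta_1 \dotsb \theta_d = \sum_i \theta_i^2 w_i, \quad \text{where } w_i = M u y_i \prod_{m \ne i} \theta_m \in I^{2d-2}.
\]
Applying $\Phi$ and using \eqref{eq:split}, we obtain
\[
\alpha u x^G = \sum_i \theta_i \Phi(w_i), \quad \text{where } \Phi(w_i) \in I^{d-1}.
\]
Now apply $\int$. The right-hand side gives $0$ by Lemma~\ref{lem:vanish}. On the left, only $F$ and $F'$ contribute, and \eqref{eq:cramer} gives $\alpha (u_F + u_{F'})/D_G$. Therefore $u_F = u_{F'}$. By (a), $u_F$ is the same for all facets $F$, and so $u$ lies in the span of the $\theta_i$ by (iii).
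\end{proof}

\section{The proof in characteristic 0}\label{sec:char0}

\begin{proof}[Proof of Theorem~\ref{thm:WL} in characteristic $0$]
The space $A^2/\ell L^1(\Gamma)$ is the cokernel of
\begin{equation}\label{eq:map}
I^1 \oplus (R^1)^{\oplus d} \to R^2, \qquad (u, y_1, \dotsc, y_d) \mapsto \ell u + \sum_i \theta_i y_i.
\end{equation}
In the monomial bases, the matrix of this map for $k = \mathbb{Q}$ has entries in $\mathbb{Z}[a_{i,j}]$, and its reduction modulo $2$ is the matrix for $k = \mathbb{F}_2$. Reduction cannot increase the rank. By \eqref{eq:hilbert}, $\dim A^2$ and $\dim L^1(\Gamma)$ are the same for the two fields. So $\dim \ell L^1(\Gamma)$ for $k = \mathbb{Q}$ is at least its value for $k = \mathbb{F}_2$, which is $\dim L^1(\Gamma)$ by Section~\ref{sec:char2}.
\end{proof}

This completes the proofs of Theorems~\ref{thm:ineq} and \ref{thm:WL}.

\section{Discussion and examples}\label{sec:discussion}

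\subsection{The vertex-induced hypothesis}

The hypothesis enters only through Lemma~\ref{lem:matching}. The following example shows how the argument stops without it.

\begin{example}
In \cite[Figure 1]{LS25}, we have $d = 3$, and the facets are $123$, $235$, $245$, and $345$. Here $\sigma(j) = \{j\}$ for $j \le 3$, $\sigma(4) = \{2,3\}$, and $\sigma(5) = V$. The ridge $23$ is interior, but it admits no surjection $\varphi$ as in Lemma~\ref{lem:matching}. The function $x_5$ bends along this ridge and no other, and its class is a nonzero element of $L^1(\Gamma)$ which is killed by $\ell$.
\end{example}

\subsection{Homology triangulations}\label{ssec:homology}

Suppose that each $\Gamma_U$ is only a homology ball over some field, which need not be related to $k$. Properties (a) and (b) still hold, so Sections~\ref{sec:prelim} and \ref{sec:char2} are unchanged. We now replace both uses of \eqref{eq:hilbert} by linear algebra. This proves Theorems~\ref{thm:ineq} and \ref{thm:WL} in this generality.

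\begin{lemma}\label{lem:koszul}
Let $k$ be any field, and let $y_1, \dotsc, y_d \in R^1$. If $\sum_i \theta_i y_i = 0$, then $y_i = \sum_m c_{i,m} \theta_m$ for some alternating matrix $c$ over $K$.
\end{lemma}

\begin{proof}
For each facet $F$ we have $\sum_i t_i (y_i)_F = 0$, so $(y_i)_F = \sum_m c^F_{i,m} t_m$ with $c^F$ alternating. If $F$ and $F'$ share a ridge $G$, then $c^F - c^{F'}$ kills $H_G$ by (ii). An alternating matrix of rank at most $1$ is zero, so $c^F = c^{F'}$. Now use (a) and (iii).
\end{proof}

For each $i \in V$ there is a vertex $v_i$ with $\sigma(v_i) = \{i\}$, and $x_{v_i}$ occurs in $\theta_i$ and in no other $\theta_m$. Thus every nontrivial linear combination of the $\theta_m$ involves some $x_{v_i}$. It follows that $I^1 \to L^1(\Gamma)$ is an isomorphism and, by Lemma~\ref{lem:koszul}, that $\dim A^2 = \dim R^2 - dn + \binom{d}{2}$. So $\dim L^1(\Gamma)$ and $\dim A^2$ are independent of $k$, which is all that Section~\ref{sec:char0} requires.

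For the inequality, take $k = \mathbb{F}_2$. Let $W_i \subset R^1$ be spanned by the $x_j$ with $\sigma(j) \supset V \setminus \{i\}$; compare the resolutions of local face modules in \cite{LPS23}. Then \eqref{eq:map} restricts to a map $I^1 \oplus W_1 \oplus \dotsb \oplus W_d \to I^2$. If $(u, y_1, \dotsc, y_d)$ is in its kernel, then $u = 0$ by Section~\ref{sec:char2}, so each $y_i$ is a combination of the $\theta_m$ by Lemma~\ref{lem:koszul}. As $d \ge 3$, no element of $W_i$ involves any $x_{v_m}$, and so $y_i = 0$. The map is therefore injective. Write $f_r^s$ for the number of faces $G$ with $|G| = r$ and $|\sigma(G)| = s$. Comparing dimensions gives
\[
f_1^d + (d f_1^d + f_1^{d-1}) \le f_1^d + f_2^d.
\]
This is Theorem~\ref{thm:ineq}, because expanding the definition of the local $h$-vector gives $\ell_1(\Gamma) = f_1^d$ and $\ell_2(\Gamma) = f_2^d - f_1^{d-1} - (d-1) f_1^d$, see \cite[Example 2.3]{Sta92}.

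\subsection{Relative local face modules}

Let $\Gamma$ be a vertex-induced triangulation, and let $E$ be a face with $d - |E| \ge 3$. Let $V'$ be the union of $V \setminus \sigma(E)$ with a set $T$ of $|\sigma(E)| - |E|$ new elements, so that $|V'| = d - |E|$. For a vertex $j$ of the link of $E$, set $\sigma'(j) = (\sigma(j) \setminus \sigma(E)) \cup T$. Call a face $G$ of the link interior if $\sigma(G \cup E) = V$. With these data, the construction in the introduction produces the relative local face module $L(\Gamma, E)$ of \cite[Section 5.2]{LS25}. The analogue of \eqref{eq:hilbert} holds by \cite{Rei76,Ath12b,LPS23}.

The link is a homology ball or sphere, so it satisfies (a). A nonempty face $S$ of the link has
\[
\Big|\bigcup_{j \in S} \sigma'(j)\Big| = |\sigma(S \cup E)| - |E| \ge |S|,
\]
and this union is $V'$ when $S$ is interior. Hence Lemma~\ref{lem:matching} holds for the link, and Sections~\ref{ssec:piecewise}--\ref{sec:char0} apply without change. We recover the relative form of Theorem~\ref{thm:WL} stated in \cite[Section 5.2]{LS25}: in characteristic $2$ or $0$, multiplication by $\ell$ embeds $L^1(\Gamma, E)$ in $L^2(\Gamma, E)$.

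\end{document}
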